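# Sharp Rosenthal and Fuk–Nagaev inequalities for the maximum of partial sums of stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merlevède and Peligrad [*Ann. Probab.* **41** (2013) 914–960] bounded the $p$th moment of the maximum of the partial sums of a stationary sequence by series built on the conditional expectations of the sums and of their squares. Their bound contains an exponent $\delta=\min(1,1/(p-2))$, which deteriorates as $p$ grows. We prove that $\delta=1$ is admissible for every $p>2$ and that no larger value is. Our inequality has the variance of the sum as its leading term, and its constants have the optimal orders $\sqrt p$ and $p$. The same projective quantities give a Fuk–Nagaev inequality whose Gaussian exponent is sharp. The proofs combine a stopping time argument of John–Nirenberg type with dyadic chaining.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent centered real random variables in $\mathbf L^p$, $p>2$. Put $S_j=X_1+\dots+X_j$ and $S_n^*=\max_{j\le n}|S_j|$. With constants of the right order in $p$ [see Pinelis (1994)], the inequality of Rosenthal (1970) reads

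$$
\|S_n^*\|_p\le C\Big(\sqrt p\,\|S_n\|_2+p\Big(\sum_{k=1}^n\mathbf E|X_k|^p\Big)^{1/p}\Big).\tag{1}
$$

Its counterpart for tails goes back to Fuk and Nagaev (1971). In the form given by Einmahl and Li (2008), it states that

$$
\mathbf P(S_n^*>x)\le 2\exp\Big(-\frac{x^2}{(2+\varepsilon)\mathbf E(S_n^2)}\Big)+\frac{C_{p,\varepsilon}}{x^p}\sum_{k=1}^n\mathbf E|X_k|^p .\tag{2}
$$

We extend both inequalities, in these precise forms, to stationary sequences under projective conditions.

**Notation 1.** Let $T$ be an invertible, bimeasurable, measure preserving transformation of $(\Omega,\mathcal A,\mathbf P)$, and let $\mathcal F_0\subseteq T^{-1}\mathcal F_0$ be a sub-$\sigma$-algebra. Set $\mathcal F_k=T^{-k}\mathcal F_0$ and $X_k=X_0\circ T^k$. The sequence is *adapted* when $X_0$ is $\mathcal F_0$-measurable. We write $\mathbf E_k$ and $\mathbf P_k$ for conditioning on $\mathcal F_k$, and $\|Y\|_{2|k}=(\mathbf E_k|Y|^2)^{1/2}$. The letters $C,c$ denote positive absolute constants that may change at each occurrence, and subscripts indicate any dependence on parameters. We write $a\ll b$ for $a\le C_pb$.

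For real adapted stationary sequences and $p>2$, Theorem 6 of Merlevède and Peligrad (2013), cited below as MP, states that

$$
\|S_n^*\|_p\ll n^{1/p}\Bigg(\|X_1\|_p+\sum_{k=1}^n\frac{\|\mathbf E_0(S_k)\|_p}{k^{1+1/p}}+\Big(\sum_{k=1}^n\frac{\|\mathbf E_0(S_k^2)\|_{p/2}^{\delta}}{k^{1+2\delta/p}}\Big)^{1/(2\delta)}\Bigg)\tag{3}
$$

with $\delta=\min(1,1/(p-2))$. The first series may be omitted when $p\ge4$. The range $p\le3$, without the maximum, is due to Rio (2009).

A larger $\delta$ gives a stronger inequality. For even integers $p\ge4$, MP reached $\delta=2/(p-2)$ for martingales. For the same $p$ they reached $\delta=1$ at the price of extra terms conditioned on the future. Dedecker, Merlevède and Pène (2013) extended (3) to nonadapted sequences with the same $\delta$, and to Banach spaces with $\delta=\min(1/2,1/(p-2))$. We know of no later improvement of these exponents.

Our main result, Theorem 7, states that

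$$
\|S_n^*\|_p\le C\big(\sqrt p\,\|S_n\|_2+p\,n^{1/p}\Delta_n\big)
$$

and

$$
\mathbf P(S_n^*>x)\le C_\varepsilon\exp\Big(-\frac{x^2}{(2+\varepsilon)\mathbf E(S_n^2)}\Big)+n\Big(\frac{C_\varepsilon\,p\,\Delta_n}{x}\Big)^p .
$$

Here $\Delta_n$ is at most a constant multiple of the bracket in (3) **taken with $\delta=1$**. It reduces to $\|X_1\|_p$ for centered i.i.d. variables. In particular (3) holds with $\delta=1$ for all $p>2$. Theorem 9 determines all the exponents that can be used in the two series of (3), and shows that $\delta>1$ fails even for bounded martingale differences.

Inequalities of type (2) under dependence are known for functions of i.i.d. sequences [Liu, Xiao and Wu (2013), Wu and Wu (2016)]. They are also known for bounded weakly dependent sequences [Dedecker, Merlevède and Rio (2023), with the Gaussian exponent $-x^2/(16n\sigma^2)$, where $\sigma^2$ is the limiting variance]. We are not aware of an earlier one that involves only $\mathbf E_0(S_k)$ and $\mathbf E_0(S_k^2)$.

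The exponent $1/(p-2)$ enters the induction of MP through the term $\mathbf E(|S_n||S_{2n}-S_n|^{p-1})$, where the future block carries a high power. We avoid this term. We estimate only conditional moments of order one and two, and reach the order $p$ by stopping times.

Several ingredients are borrowed. The passage from conditional first moments to higher moments is the John–Nirenberg principle for adapted processes; see Garsia (1973) and, for random weights, Geiss (2005). Lê (2022) obtains Gaussian tails from it by subdividing time, as we do. The good-$\lambda$ method is that of Burkholder and Gundy (1970). The chaining with maxima over dyadic blocks comes from Proposition 2 of MP. Splitting block sums into martingale differences and conditional means is also the basis of stochastic sewing; see Lê (2020) and the Rosenthal-type version of Butkovsky, Lê and Mytnik (2023).

Section 2 contains inequalities for adapted sequences that need not be stationary. Section 3 gives the main theorem, its optimality, a version for nonadapted and vector-valued sequences, and a bound in terms of individual summands. Section 4 treats couplings and functions of i.i.d. sequences. Three elementary lemmas are proved in the Appendix.

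## 2. Maximal inequalities for adapted sequences

In this section $(\mathcal F_k)_{0\le k\le n}$ is any filtration. The sequence $S_0=0,S_1,\dots,S_n$ is integrable and adapted, with values in a separable Banach space $(\mathbb B,|\cdot|)$. We put $X_k=S_k-S_{k-1}$ and $X_0=0$. We fix $v>0$ and numbers $0\le w_0\le\dots\le w_n\le v$. When $w_n=0$, one may let $v\to0$ in the conclusions.

**Proposition 2.** *Let $(Z_k)_{0\le k\le n}$ be nonnegative and adapted, and set $Z^*=\max_kZ_k$. Assume that, for $0\le k\le j\le n$,*

$$
|X_k|\le Z_k,\qquad \mathbf E_k|S_j-S_k|\le\sqrt{w_j-w_k}+Z_k.\tag{4}
$$

*Then $\|S_n^*\|_p\le C(\sqrt{pv}+p\|Z^*\|_p)$ for every $p\ge1$.*

**Proposition 3.** *Let $\mathbb B=\mathbb R$ and $p\ge2$. Assume that a nonnegative $\xi\in\mathbf L^p$ satisfies, for $0\le k\le j\le n$,*

$$
|X_k|\le\xi,\qquad|\mathbf E_k(S_j-S_k)|\le\mathbf E_k\xi,\qquad\|S_j-S_k\|_{2|k}\le\sqrt{w_j-w_k}+\|\xi\|_{2|k}.\tag{5}
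$$

*Then, for $0<\varepsilon\le1$ and $x>0$,*

$$
\mathbf P(S_n^*>x)\le C_\varepsilon\exp\Big(-\frac{x^2}{(2+\varepsilon)v}\Big)+\Big(\frac{C_\varepsilon\,p\,\|\xi\|_p}{x}\Big)^p .
$$

These hypotheses can be checked on dyadic blocks. For $2^l\le n$, let $\mathcal D_l$ be the family of intervals $]a,b]=\,](i-1)2^l,i2^l]$ contained in $]0,n]$. For such an interval $I$, write $S_I=S_b-S_a$, $w_I=w_b-w_a$ and $\mathbf E_I=\mathbf E_a$. Define

$$
A=\sum_{2^l\le n}\max_{I\in\mathcal D_l}|\mathbf E_I(S_I)|,\qquad
B=\Big(\sum_{2^l\le n}\max_{I\in\mathcal D_l}\Big(\sqrt{\mathbf E_I|S_I|^2}-\sqrt{w_I}\Big)_+^2\Big)^{1/2}.
$$

**Proposition 4.** *Let $p\ge2$, let the $X_k$ be real and in $\mathbf L^p$, and set $\xi=\max_k|X_k|+5(A+B)$. Then (5) holds, so that Proposition 3 applies. Moreover,*

$$
\|S_n^*\|_p\le C\big(\sqrt{pv}+p\|\xi\|_p\big).
$$

The proofs rest on a conditional Bernstein inequality. Stopping times take values in $\{0,\dots,n+1\}$, with $\mathcal F_{n+1}=\mathcal F_n$. A hitting time equals $n+1$ if the set is never hit, and an empty maximum equals $0$.

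For an integer $s\ge1$, cut $[0,v]$ into $s$ intervals of equal length, and group together the indices $k$ whose $w_k$ lie in the same interval. The nonempty groups will be called the *$s$-cells*. They are intervals of integers, there are at most $s$ of them, and $w$ varies by at most $v/s$ on each.

**Lemma 5.** *Assume (4). Let $\tau$ be a stopping time and $y>0$. Set $\theta=\min\{k\ge\tau:Z_k>y\}$ and $O=\max_{\tau\le k<\theta}|S_k-S_\tau|$. Then, for every integer $s\ge1$,*

$$
\mathbf P_\tau\big(O>26(\sqrt{sv}+sy)\big)\le e^{-s}.\tag{6}
$$

*Consequently, for every $u>0$,*

$$
\mathbf P_\tau(O>u)\le \exp\big(1-c\min(u^2/v,\,u/y)\big).\tag{7}
$$

*Proof.* Let $t(k)$ be the last element of the $s$-cell of $k$, and let $b=\sqrt{v/s}+y$. By (4),

$$
\mathbf E_k|S_{t(k)}-S_k|\le b\quad\text{on }\{\tau\le k<\theta\}.\tag{8}
$$

Put $\tau_0=\tau$. If $\tau_i=\theta$, put $\tau_{i+1}=\theta$. Otherwise let $\tau_{i+1}$ be the first $k>\tau_i$ such that $k=\theta$, or $k>t(\tau_i)$, or $|S_k-S_{\tau_i}|>12b$. Consider the event

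$$
\Gamma_i=\{\tau_{i+1}<\theta,\ \tau_{i+1}\le t(\tau_i)\}\in\mathcal F_{\tau_{i+1}}.
$$

On $\Gamma_i$ the times $\tau_i$ and $\tau_{i+1}$ lie in the same cell, with last element $t$ say. Then (8) at time $\tau_{i+1}$ gives

$$
12b<|S_{\tau_{i+1}}-S_{\tau_i}|\le\mathbf E_{\tau_{i+1}}|S_t-S_{\tau_i}|+b .
$$

Conditioning on $\mathcal F_{\tau_i}$ and using (8) at time $\tau_i$, we get $\mathbf P_{\tau_i}(\Gamma_i)\le1/11$.

Suppose that $\tau_{2s}<\theta$. For each $i<2s$, either $\Gamma_i$ occurs or $\tau_{i+1}$ lies in a later cell than $\tau_i$. The second case happens at most $s-1$ times, so at least $s$ of the events $\Gamma_0,\dots,\Gamma_{2s-1}$ occur. By successive conditioning,

$$
\mathbf P_\tau(\tau_{2s}<\theta)\le\binom{2s}{s}11^{-s}\le(4/11)^s\le e^{-s}.
$$

On the other hand, $|S_k-S_{\tau_i}|\le12b+y\le13b$ whenever $\tau_i\le k\le\tau_{i+1}$ and $k<\theta$. Hence $O\le26sb$ on $\{\tau_{2s}=\theta\}$, which proves (6).

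For (7), take for $s$ the integer part of $\min(u^2/(52^2v),\,u/(52y))$. The bound is trivial if $s=0$. ∎

*Proof of Proposition 2.* We may assume $\|Z^*\|_p<\infty$, so that $S_n^*\le nZ^*$ is in $\mathbf L^p$. Let $s=\lceil p\rceil$ and $\lambda\ge52\sqrt{sv}$. Apply Lemma 5 with $y=\lambda/(54s)$ and $\tau=\min\{k:|S_k|>\lambda\}$.

On $\{S_n^*>2\lambda,\ Z^*\le y\}$ we have $\tau\le n$, $\theta=n+1$ and $|S_\tau|\le\lambda+y$. Thus $O>\lambda-y\ge26(\sqrt{sv}+sy)$ on this event. It follows that, for all $\lambda>0$,

$$
\mathbf P(S_n^*>2\lambda)\le e^{-p}\,\mathbf P(S_n^*>\lambda)+\mathbf P(54sZ^*>\lambda)+\mathbf 1_{\lambda<52\sqrt{sv}} .
$$

Integration against $p\lambda^{p-1}d\lambda$ gives

$$
(2^{-p}-e^{-p})\|S_n^*\|_p^p\le(54s\|Z^*\|_p)^p+(52\sqrt{sv})^p .
$$

Since $2^{-p}-e^{-p}\ge8^{-p}$ and $s\le2p$, the result follows. ∎

For Proposition 3 we must also control the sums after $Z$ has become large. Let

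$$
\theta(y)=\min\{k\ge0:Z_k>y\},\qquad S^*(y)=\max_{k<\theta(y)}|S_k|.
$$

**Lemma 6.** *Assume (4), and suppose that $\mathbf P(Z^*>t)\le(z/t)^p$ for all $t>0$, where $p\ge1$. Let $u,y>0$ and $\kappa=\max(1,v/(uy))$. Then*

$$
\mathbf P\big(S_n^*>S^*(y)+u\big)\le(C\kappa pz/u)^p .
$$

*Proof.* Set $y_i=2^{-i}u/4$ and $\theta_i=\theta(y_i)$. Let $L$ be the least $i\ge0$ with $y_i\le y$. Then $\theta_L\le\dots\le\theta_0$ and $\theta_L\le\theta(y)$. For $i<L$, put

$$
O_i=\max_{\theta_{i+1}\le k<\theta_i}|S_k-S_{\theta_{i+1}}|.
$$

If $\theta_{i+1}<\theta_i$, then $|X_{\theta_{i+1}}|\le y_i$. Therefore, on $\{Z^*\le y_0\}=\{\theta_0=n+1\}$,

$$
S_n^*\le S^*(y)+\sum_{i<L}(y_i+O_i)\le S^*(y)+\frac u2+\sum_{i<L}O_i .
$$

Choose the integer $m\ge0$ with $2^m\le\kappa p<2^{m+1}$, and let $u_i=2^{-|i-m|/4}u/28$. Then $\sum_iu_i\le u/2$. The probability to be estimated is thus at most

$$
(4z/u)^p+\sum_{i<L}\mathbf P(O_i>u_i).
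$$

The variable $O_i$ vanishes outside the event $\{\theta_{i+1}\le n\}=\{Z^*>y_{i+1}\}$, whose probability is at most $(2^{i+3}z/u)^p$. Hence the indices $i\le m$ contribute at most $2(8\kappa pz/u)^p$.

Now let $i=m+j<L$ with $j\ge1$. Since $y_i>y$, we have $u^2/v\ge u/(\kappa y)\ge2^i/\kappa$. It follows that $\min(u_i^2/v,\,u_i/y_i)\ge cp\,2^{j/2}$. Applying (7) with $\tau=\theta_{i+1}$ and the level $y_i$, we obtain

$$
\mathbf P(O_i>u_i)\le e\,(8\kappa pz/u)^p\big(2^j\exp(-c\,2^{j/2})\big)^p .
$$

The sum over $j$ of the last factor is at most $\big(\sum_j2^j\exp(-c2^{j/2})\big)^p\le C^p$. ∎

*Proof of Proposition 3.* Condition (4) holds with $Z_k=\|\xi\|_{2|k}$. Since $Z_k^p\le\mathbf E_k(\xi^p)$, Doob's inequality gives $\mathbf P(Z^*>t)\le(\|\xi\|_p/t)^p$.

We may assume that $s:=x^2/v\ge1$. For a large $K$, to be chosen in terms of $\varepsilon$, set

$$
\lambda=x/v,\qquad y=K^{-2}v/x,\qquad N=\lceil Ks\rceil\le2Ks,\qquad b=\sqrt{v/N}+3y .
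$$

Then $\lambda y=K^{-2}$ and $\lambda b=\sqrt{s/N}+3K^{-2}\le4K^{-1/2}$. Lemma 6 with $u=x/K$ and $\kappa=K^3$ yields

$$
\mathbf P(S_n^*>x)\le\mathbf P\big(S^*(y)>(1-K^{-1})x\big)+\big(CK^4p\|\xi\|_p/x\big)^p.\tag{9}
$$

Let $\theta=\theta(y)$ and $\hat S_k=\sum_{i\le k}X_i\mathbf 1_{i<\theta}$. This sequence is adapted, its increments are bounded by $y$, and $S^*(y)=\max_k|\hat S_k|$. Denote the successive $N$-cells by $[f_a,t_a]$, and put

$$
Y_a=\hat S_{t_a}-\hat S_{f_a},\qquad W_a=\max_{f_a\le k\le t_a}|\hat S_k-\hat S_{f_a}| .
$$

Fix a cell $[f,t]=[f_a,t_a]$. Both variables vanish on $\{f\ge\theta\}$, so we work on $\{f<\theta\}$, where $Z_f\le y$. With $\rho=\min(\theta,t)$,

$$
Y_a=\mathbf E_\rho(S_t-S_f)-\mathbf E_\rho(S_t-S_\rho)-X_\rho\mathbf 1_{\theta\le t}.
$$

By (5), each of the last two terms is at most $\mathbf E_\rho\xi$ in absolute value. Applying (5) to the first term as well, we find

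$$
|\mathbf E_f(Y_a)|\le3y,\qquad\|Y_a\|_{2|f}\le b .
$$

Next apply (6) to $(S_k-S_f)_{f\le k\le t}$, for which $v$ may be replaced by $v/N$. This gives $\mathbf P_f(W_a>26mb)\le e^{-m}$ for all integers $m\ge1$. Hence $\mathbf E_f\exp(W_a/(52b))\le C$.

Take $K$ so large that $\lambda b\le1/104$. Then $\mathbf E_fe^{\lambda W_a}\le C$. Since $|Y_a|\le W_a$ and $e^h\le1+h+h^2/2+|h|^3e^{|h|}$, we also have

$$
\mathbf E_fe^{\pm\lambda Y_a}\le e^{\psi},\qquad\psi=3\lambda y+\tfrac12(\lambda b)^2+C(\lambda b)^3 .
$$

Our choice of parameters gives $N\psi\le s/2+CsK^{-1/2}$ and $\lambda Ny\le2s/K$.

For $k$ in the cell number $a$,

$$
\pm\hat S_k\le\pm\sum_{a'<a}Y_{a'}+W_a+Ny,
$$

where the last term accounts for the increments between cells. We take a union bound over the cells and the two signs, then use Markov's inequality and successive conditioning. As $\lambda x=s$, this gives

$$
\begin{aligned}
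\mathbf P\big(S^*(y)>(1-K^{-1})x\big)&\le CN\exp\big(-s+s/K+\lambda Ny+N\psi\big)\\
&\le CK^{3/2}\exp\big(-s/2+CsK^{-1/2}\big).
\end{aligned}
$$

In the last step we used $s\le\sqrt K\exp(s/\sqrt K)$. Choose $K$ so that $1/2-CK^{-1/2}\ge1/(2+\varepsilon)$, and insert the bound in (9). ∎

*Proof of Proposition 4.* The maximal dyadic intervals contained in $]k,j]$ form a partition $I_1,\dots,I_m$ of it, listed from left to right. At most two of them have any given length. Write

$$
S_j-S_k=M+R,\qquad M=\sum_{i=1}^md_i,\qquad d_i=S_{I_i}-\mathbf E_{I_i}(S_{I_i}).\tag{10}
$$

Then $|R|\le2A$. The $d_i$ are martingale differences for the filtration sampled at the endpoints of the $I_i$, which starts at $\mathcal F_k$. Let $\langle M\rangle=\sum_i\mathbf E_{I_i}(d_i^2)$. By the triangle inequality in $\mathbb R^m$,

$$
\langle M\rangle^{1/2}\le\Big(\sum_i\mathbf E_{I_i}(S_{I_i}^2)\Big)^{1/2}\le\sqrt{w_j-w_k}+\sqrt2\,B .
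$$

Since $\mathbf E_k(M)=0$ and $\mathbf E_k(M^2)=\mathbf E_k\langle M\rangle$, condition (5) follows.

Lemma 14 gives $\mathbf E_k|M|\le3\mathbf E_k(\langle M\rangle^{1/2})$. So (4) holds with $9w$ in place of $w$ and with $Z_k=\mathbf E_k\xi$. By Doob's inequality $\|Z^*\|_p\le2\|\xi\|_p$, and Proposition 2 completes the proof. ∎

## 3. Moment and deviation inequalities under projective conditions

### 3.1. The main theorem

We return to the setting of Notation 1. For real variables, define

$$
\alpha_k=\|\mathbf E_0(S_k)\|_p,\qquad\beta_k=\|\mathbf E_0(S_k^2)\|_{p/2}^{1/2},\qquad\chi_k=\Big\|\Big(\sqrt{\mathbf E_0(S_k^2)}-\|S_k\|_2\Big)_+\Big\|_p
$$

and

$$
\Delta_n=\|X_1\|_p+\sum_{2^l\le n}2^{-l/p}\alpha_{2^l}+\Big(\sum_{2^l\le n}2^{-2l/p}\chi_{2^l}^2\Big)^{1/2}.
$$

Since $(\sqrt a-\sqrt b)_+^2\le(a-b)_+$, we have

$$
\chi_k^2\le\big\|\big(\mathbf E_0(S_k^2)-\mathbf E(S_k^2)\big)_+\big\|_{p/2}\le\beta_k^2.\tag{11}
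$$

**Theorem 7.** *Let $p\ge2$, and let $(X_k)$ be a real adapted stationary sequence in $\mathbf L^p$. For every $n\ge1$,*

$$
\|S_n^*\|_p\le C\big(\sqrt p\,\|S_n\|_2+p\,n^{1/p}\Delta_n\big).\tag{12}
$$

*Moreover, for $0<\varepsilon\le1$ and $x>0$,*

$$
\mathbf P(S_n^*>x)\le C_\varepsilon\exp\Big(-\frac{x^2}{(2+\varepsilon)\mathbf E(S_n^2)}\Big)+n\Big(\frac{C_\varepsilon\,p\,\Delta_n}{x}\Big)^p.\tag{13}
$$

*The constant $C$ is absolute, and $C_\varepsilon$ depends only on $\varepsilon$. The exponential is read as $0$ if $\mathbf E(S_n^2)=0$.*

**Comment 8.** (1) Consider martingale differences such that

$$
\|\mathbf E_0(S_k^2)-\mathbf E(S_k^2)\|_{p/2}=O\big(k^{2/p}(\log k)^{-a}\big).
$$

Then $\Delta_n$ is bounded as soon as $a>1$, whatever $p$ is. The corresponding series in MP require $a>p-2$ when $p>3$, or $a>(p-2)/2$ when $p$ is an even integer.

(2) When $\Delta_n$ is bounded, the polynomial term in (13) has order $nx^{-p}$. A moment inequality combined with Markov's inequality gives only $n^{p/2}x^{-p}$ in general.

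(3) The constants have the best possible form, already for symmetric i.i.d. variables. For $p>2$, the central limit theorem shows that the order $\sqrt p$ in (12) cannot be lowered, and that $2+\varepsilon$ in (13) cannot be replaced by a number smaller than $2$. Once $\sqrt p$ is kept in the first term of (12), the order $p$ in the second is also necessary; see Pinelis (1994).

*Proof of Theorem 7.* We use Proposition 4 with $w_k=(k/n)\mathbf E(S_n^2)$. It suffices to prove that $\|\xi\|_p\le Cn^{1/p}\Delta_n$.

If the variables $U_I$, $I\in\mathcal D_l$, all have the law of $U$, then

$$
\Big\|\max_{I\in\mathcal D_l}|U_I|\Big\|_p\le(n2^{-l})^{1/p}\|U\|_p.\tag{14}
$$

Hence $\|\max_k|X_k|\|_p\le n^{1/p}\|X_1\|_p$ and $\|A\|_p\le n^{1/p}\sum_l2^{-l/p}\alpha_{2^l}$.

Let $\omega_l=\big(\|S_{2^l}\|_2-\sqrt{2^l/n}\,\|S_n\|_2\big)_+$. Then

$$
B\le\Big(\sum_{l}\max_{I\in\mathcal D_l}\Big(\sqrt{\mathbf E_I(S_I^2)}-\|S_{2^l}\|_2\Big)_+^2\Big)^{1/2}+\sum_l\omega_l .
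$$

By the triangle inequality in $\mathbf L^{p/2}$ and (14), the first term has $\mathbf L^p$-norm at most $n^{1/p}\big(\sum_l2^{-2l/p}\chi_{2^l}^2\big)^{1/2}$. By Lemma 15, the second is at most

$$
28\sum_l\alpha_{2^l}\le28\,n^{1/p}\sum_l2^{-l/p}\alpha_{2^l}.
$$

This proves the required bound on $\|\xi\|_p$. ∎

### 3.2. The admissible exponents

For $q>0$ and a nonnegative sequence $b$, put

$$
\Sigma_q(b)=\Big(\sum_{k=1}^nk^{-1-q/p}\,b_k^q\Big)^{1/q}.
$$

Inequality (3) is the case $\gamma=1$ of

$$
\|S_n^*\|_p\le Kn^{1/p}\big(\|X_1\|_p+\Sigma_\gamma(\alpha)+\Sigma_{2\delta}(\beta)\big).\tag{15}
$$

**Theorem 9.** *Let $p>2$ and $\gamma,\delta>0$. There is a constant $K=K(p,\gamma,\delta)$ such that (15) holds for all $n$ and all real adapted stationary sequences in $\mathbf L^p$ if and only if*

$$
\delta\le\tfrac12\qquad\text{or}\qquad\max(\gamma,\delta)\le1 .
$$

*The term $\Sigma_\gamma(\alpha)$ can be deleted exactly when $\delta\le1/2$. For $\delta>1$, the inequality fails within the class of bounded martingale differences.*

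Thus Theorem 7 contains Theorem 6 of MP, including the assertion for $p\ge4$. It also contains their martingale inequality for even $p$.

*Proof. Sufficiency.* The sequences $\alpha$ and $\beta$ are subadditive, by stationarity and the conditional Minkowski inequality. Also $\|S_n\|_2\le\beta_n$ and $\chi_k\le\beta_k$. If $\delta\le1$, Lemma 16 therefore bounds both $n^{-1/p}\|S_n\|_2$ and the last term of $\Delta_n$ by a multiple of $\Sigma_{2\delta}(\beta)$.

The same lemma bounds the middle term of $\Delta_n$ by a multiple of $\Sigma_\gamma(\alpha)$ if $\gamma\le1$. Since $\alpha_k\le\beta_k$, it bounds that term by a multiple of $\Sigma_{2\delta}(\beta)$ if $\delta\le1/2$. Now apply (12).

*Necessity.* Fix an even $n\ge4$. Let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d., equal to $1$ and to $-1$ with probability $\pi/2$ each and to $0$ otherwise. Let $(\zeta_i)$ be an independent sequence of i.i.d. symmetric signs, and $\mathcal F_k=\sigma(\eta_i,\zeta_i:i\le k)$.

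We shall let $\pi\to0$ with $n$ fixed. For finitely many fixed coefficients $c_i$ and $q\ge1$, conditioning on the number of nonzero $\eta_i$ shows that

$$
\mathbf E\Big|\sum c_i\eta_i\Big|^q\ \text{ and }\ \mathbf E\Big|\sum c_i|\eta_i|\Big|^q\ \text{ both equal }\ \pi\sum|c_i|^q+O(\pi^2).\tag{16}
$$

Let $a_j=1/j$ for $1\le j\le n$, and $a_j=0$ otherwise. Put $c_{k,i}=\sum_{m=1}^ka_{m-i}$. Then $c_{n,i}\ge\log(n/2)$ for $0\le i<n/2$. For $t\ge0$ we have $c_{k,-t}\le2\log(1+k/(t+1))$. Hence, for $q>1$,

$$
\sum_{i\le0}c_{k,i}^q\le2^q\int_0^\infty\log^q(1+k/u)\,du=C_qk.\tag{17}
$$

(a) Take $X_k=\sum_ja_j\eta_{k-j}$. Then $S_k=\sum_ic_{k,i}\eta_i$ and $\mathbf E_0(S_k)=\sum_{i\le0}c_{k,i}\eta_i$. Also $\mathbf E_0(S_k^2)-(\mathbf E_0S_k)^2$ is a constant of size $O(\pi)=o(\pi^{2/p})$.

Divide all norms by $\pi^{1/p}$ and let $\pi\to0$. By (16) and (17), the limits satisfy

$$
\|X_1\|_p\ll1,\qquad\alpha_k,\beta_k\ll k^{1/p},\qquad\|S_n\|_p\ge(n/2)^{1/p}\log(n/2).
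$$

So (15) implies that $\log n=O\big((\log n)^{1/\gamma}+(\log n)^{1/(2\delta)}\big)$ as $n\to\infty$. This forces $\gamma\le1$ or $\delta\le1/2$. If $\Sigma_\gamma(\alpha)$ is deleted, it forces $\delta\le1/2$.

(b) Take $X_k=\zeta_k\big(\sum_ja_j|\eta_{k-j}|\big)^{1/2}$. These are bounded martingale differences, so $\alpha_k=0$. Moreover, $\mathbf E_0(S_k^2)$ equals $\sum_{i\le0}c_{k,i}|\eta_i|$ plus a constant of size $O(\pi)$. Jensen's inequality, conditionally on the $\eta_i$, gives

$$
\mathbf E|S_n|^p\ge\mathbf E\Big(\sum_ic_{n,i}|\eta_i|\Big)^{p/2}.
$$

Use (16) and (17) with $q=p/2>1$, and pass to the limit as in (a). The limits now satisfy

$$
\|X_1\|_p\ll1,\qquad\beta_k\ll k^{1/p},\qquad\|S_n\|_p\ge(n/2)^{1/p}(\log(n/2))^{1/2}.
$$

So (15) implies that $(\log n)^{1/2}=O\big((\log n)^{1/(2\delta)}\big)$, which forces $\delta\le1$. ∎

### 3.3. Nonadapted and vector-valued sequences

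Call a separable Banach space $\mathbb B$ *$2$-smooth with constant $D$* if

$$
\mathbf E\Big|\sum d_i\Big|^2\le D^2\sum\mathbf E|d_i|^2
$$

for all finite sequences of $\mathbb B$-valued martingale differences. Hilbert spaces have this property with $D=1$.

**Theorem 10.** *Let $p\ge2$, and let $X_0\in\mathbf L^p(\mathbb B)$, not necessarily $\mathcal F_0$-measurable. Put*

$$
V_n=\|X_1\|_p+\sum_{2^l\le n}2^{-l/p}\|S_{2^l}-\mathbf E_{2^l}(S_{2^l})\|_p .
$$

(1) *In any separable Banach space,*

$$
\|S_n^*\|_p\le Cp\,n^{1/p}\Big(V_n+\sum_{2^l\le n}2^{-l/p}\big\|\mathbf E_0|S_{2^l}|\big\|_p\Big).
$$

(2) *If $\mathbb B$ is $2$-smooth with constant $D$, then*

$$
\|S_n^*\|_p\le Cp\,n^{1/p}\Bigg(V_n+\sum_{2^l\le n}2^{-l/p}\|\mathbf E_0(S_{2^l})\|_p+D\Big(\sum_{2^l\le n}2^{-2l/p}\big\|\mathbf E_0|S_{2^l}|^2\big\|_{p/2}\Big)^{1/2}\Bigg).
$$

Compared with Dedecker, Merlevède and Pène (2013), item (2) raises $\delta$ to $1$ for all $p$. Item (1) gives $\delta=1/2$ in every space, and uses only first conditional moments. The reduction to the adapted case below follows their paper.

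*Proof.* Let $\tilde S_k=\mathbf E_k(S_k)$, $X^*=\max_{1\le k\le n}|X_k|$ and

$$
F=\sum_{2^l\le n}\ \max_{I=]a,b]\in\mathcal D_l}|S_I-\mathbf E_b(S_I)| .
$$

For $I=\,]a,b]$ with $b\le k$, we have $S_I-\mathbf E_k(S_I)=(\mathrm{Id}-\mathbf E_k)(S_I-\mathbf E_bS_I)$. The dyadic partition of $]0,k]$ then gives

$$
|S_k-\tilde S_k|\le2(F+\mathbf E_kF).\tag{18}
$$

Consequently,

$$
|\tilde S_k-\tilde S_{k-1}|\le\mathbf E_k(X^*+2F)+2\mathbf E_{k-1}F,\qquad
\mathbf E_k|\tilde S_j-\tilde S_k|\le\mathbf E_k|S_j-S_k|+8\mathbf E_kF .
$$

Partition $]k,j]$ as in (10). In case (1) we get $\mathbf E_k|S_j-S_k|\le2\mathbf E_kH$, where

$$
H=\sum_l\max_{I\in\mathcal D_l}\mathbf E_I|S_I|.
$$

In case (2), write $S_I=(S_I-\mathbf E_bS_I)+d_I+\mathbf E_aS_I$. The $d_I$ are martingale differences along the partition, and $\mathbf E_a|d_I|^2\le4\mathbf E_a|S_I|^2$. By Lemma 14, $\mathbf E_k|S_j-S_k|\le9\mathbf E_kH$, where now $H=F+A+DB$ and $B$ is computed with $w=0$.

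In both cases, $\tilde S$ satisfies (4) with $w=0$ and $Z_k=C\max_{i\le k}\mathbf E_i(X^*+F+H)$. Proposition 2, Doob's inequality and (18) give $\|S_n^*\|_p\le Cp\|X^*+F+H\|_p$. This norm is estimated by (14), as in the proof of Theorem 7. ∎

### 3.4. Bounds in terms of individual summands

As in Section 3.4 of MP, define for $j\ge1$

$$
\lambda(j)=\max\Big(\|X_0\mathbf E_0(X_j)\|_{p/2},\ \sup_{i\ge j}\|\mathbf E_0(X_iX_j)-\mathbf E(X_iX_j)\|_{p/2}\Big).
$$

**Corollary 11.** *Under the assumptions of Theorem 7, inequalities (12) and (13) hold, and*

$$
\Delta_n\ll\|X_1\|_p+\sum_{k=1}^nk^{-1/p}\|\mathbf E_0(X_k)\|_p+\Big(\sum_{k=1}^nk^{1-2/p}\lambda(k)\Big)^{1/2}.
$$

For $p>3$, Proposition 20 of MP has an extra factor $(\log k)^a$, with $a>p-3$, in the last series. On the other hand, it omits the middle series when $p\ge4$.

*Proof.* For $i\ge1$ and $j\ge0$, the norm $\|\mathbf E_0(X_iX_{i+j})-\mathbf E(X_iX_{i+j})\|_{p/2}$ is at most $\lambda(i)$. For $j\ge1$ it is also at most $2\lambda(j)$, as one sees by conditioning on $\mathcal F_i$. Use the first bound if $j<i$ and the second if $j\ge i$. By (11), we obtain $\chi_k^2\le6\sum_{j\le k}j\lambda(j)$.

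Also $\alpha_k\le\sum_{j\le k}\|\mathbf E_0(X_j)\|_p$. Insert both bounds in $\Delta_n$ and exchange the summations. ∎

## 4. Applications and examples

### 4.1. Sequences admitting a coupling

Because $\chi_k$ compares standard deviations, a single coupling controls both series in $\Delta_n$.

**Corollary 12.** *Let $(X_k)$ be as in Theorem 7, and centered. For each $k$, let $S_k'$ have the law of $S_k$ and be independent of $\mathcal F_0$. Then*

$$
\Delta_n\le\|X_1\|_p+2\sum_{2^l\le n}2^{-l/p}\|S_{2^l}-S'_{2^l}\|_p .
$$

*Proof.* We have $\mathbf E_0(S_k)=\mathbf E_0(S_k-S_k')$ and $\|S_k'\|_{2|0}=\|S_k\|_2$. By the conditional Jensen and Minkowski inequalities, both $\alpha_k$ and $\chi_k$ are at most $\|S_k-S_k'\|_p$. ∎

### 4.2. Functions of i.i.d. sequences

Let $X_k=g(\dots,\eta_{k-1},\eta_k)$ be centered and in $\mathbf L^p$, where the $\eta_i$ are i.i.d., and let $\mathcal F_k=\sigma(\eta_i:i\le k)$. Following Wu (2005), let $\vartheta_j$ be the $\mathbf L^p$-norm of the change in $X_j$ when $\eta_0$ is replaced by an independent copy.

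**Corollary 13.** *Let $p>2$, and assume that $\Theta=\sum_{j\ge0}(j+1)^{1/2-1/p}\vartheta_j<\infty$. Then, for $n\ge1$, $0<\varepsilon\le1$ and $x>0$,*

$$
\mathbf P(S_n^*>x)\le C_\varepsilon\exp\Big(-\frac{x^2}{(2+\varepsilon)\mathbf E(S_n^2)}\Big)+C_{p,\varepsilon}\frac{n\,\Theta^p}{x^p}.
$$

The hypothesis holds when $\sum_{j\ge m}\vartheta_j=O(m^{-a})$ for some $a>1/2-1/p$. Under that condition, Liu, Xiao and Wu (2013) and Wu and Wu (2016) obtain the same polynomial order. Their exponential terms involve dependence norms and unspecified constants, where ours has the variance and the constant $2+\varepsilon$.

*Proof.* Construct $S_k'$ by replacing $(\eta_i)_{i\le0}$ with an independent copy. Then

$$
\|S_k-S_k'\|_p\le2\|S_k-\mathbf E(S_k\mid\eta_1,\dots,\eta_k)\|_p .
$$

Revealing $\eta_0,\eta_{-1},\dots$ one at a time writes the variable on the right as a series of martingale differences. The $i$th of them has norm at most $\vartheta_i+\dots+\vartheta_{i+k-1}$. Burkholder's inequality and the triangle inequality in $\ell^2$ give

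$$
\|S_k-S_k'\|_p\ll\Big(\sum_{i\ge1}\Big(\sum_{j=i}^{i+k-1}\vartheta_j\Big)^2\Big)^{1/2}\le\sum_{j\ge1}\vartheta_j\sqrt{\min(j,k)} .
$$

The same decomposition gives $\|X_1\|_p\le\sum_j\vartheta_j$. Since

$$
\sum_{l\ge0}2^{-l/p}\sqrt{\min(j,2^l)}\ll j^{1/2-1/p},
$$

Corollary 12 yields $\Delta_n\ll\Theta$. Now apply (13). ∎

## Appendix

The first lemma is a classical estimate of Burkholder–Gundy type.

**Lemma 14.** *Let $\mathbb B$ be $2$-smooth with constant $D$. Let $d_1,\dots,d_m$ be square integrable martingale differences for a filtration $(\mathcal G_i)_{0\le i\le m}$. Put $M=\sum d_i$ and $\langle M\rangle=\sum\mathbf E(|d_i|^2\mid\mathcal G_{i-1})$. Then*

$$
\mathbf E(|M|\mid\mathcal G_0)\le3D\,\mathbf E(\langle M\rangle^{1/2}\mid\mathcal G_0).
$$

*Proof.* After multiplying the $d_i$ by the indicator of a set in $\mathcal G_0$, it suffices to compare expectations. Let $U=D\langle M\rangle^{1/2}$. Stop the martingale just before the partial sums of the predictable series $D^2\langle M\rangle$ exceed $\lambda^2$. Chebyshev's inequality then gives

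$$
\mathbf P(|M|>\lambda)\le\mathbf P(U>\lambda)+\lambda^{-2}\,\mathbf E\min(U^2,\lambda^2).
$$

The integral of the right-hand side over $\lambda>0$ is $3\mathbf E(U)$. ∎

The next lemma compares variances at different scales. It uses the doubling identity that underlies the work of Peligrad and Utev (2005).

**Lemma 15.** *Let $(X_k)$ be real, adapted, stationary and square integrable. Put $G_l=\|\mathbf E_0(S_{2^l})\|_2$ and $G=\sum_{2^l\le n}G_l$. Then*

$$
\sum_{2^l\le n}\Big(\|S_{2^l}\|_2-\sqrt{2^l/n}\,\|S_n\|_2\Big)_+\le28\,G .
$$

*Proof.* Let $2^r\le n<2^{r+1}$ and $\sigma_l=2^{-l/2}\|S_{2^l}\|_2$. From

$$
\mathbf E(S_{2m}^2)=2\mathbf E(S_m^2)+2\mathbf E\big(S_m\mathbf E_m(S_{2m}-S_m)\big)
$$

we get $|\sigma_{l+1}^2-\sigma_l^2|\le\sigma_l2^{-l/2}G_l$. Hence $|\sigma_{l+1}-\sigma_l|\le2^{-l/2}G_l$. It follows that

$$
h_l:=2^{l/2}|\sigma_l-\sigma_r|\le\sum_{j=l}^{r-1}2^{(l-j)/2}G_j,\qquad\sum_{l\le r}h_l\le4G .
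$$

Write $n=\sum_{l\in\Lambda}2^l$ in base two, and decompose $S_n=M+R$ as in (10). Then $\|R\|_2\le G$ and

$$
\|M\|_2^2=\sum_{l\in\Lambda}\|S_{2^l}-\mathbf E_0(S_{2^l})\|_2^2 .
$$

Since $2^{l/2}\sigma_r\le\|S_{2^l}-\mathbf E_0(S_{2^l})\|_2+G_l+h_l$, the Euclidean triangle inequality gives

$$
\sqrt n\,\sigma_r\le\|M\|_2+5G\le\|S_n\|_2+6G .
$$

Therefore $\|S_{2^l}\|_2\le\sqrt{2^l/n}\,(\|S_n\|_2+6G)+h_l$. Sum over $l\le r$, using $\sum_{l\le r}\sqrt{2^l/n}\le4$. ∎

The last lemma is a variant of Lemma 37 of MP.

**Lemma 16.** *Let $(b_k)_{k\ge1}$ be nonnegative and subadditive, and let $0<q\le q'$. Then*

$$
n^{-1/p}b_n+\Big(\sum_{2^l\le n}\big(2^{-l/p}b_{2^l}\big)^{q'}\Big)^{1/q'}\le C_q\,\Sigma_q(b).
$$

*Proof.* With $b_0=0$, sum the inequality $b_m^q\le2^q(b_k^q+b_{m-k}^q)$ over $1\le k\le m$. This gives

$$
m\,b_m^q\le2^{q+1}\sum_{k\le m}b_k^q .
$$

The choice $m=n$ bounds the first term. For the second, it suffices to take $q'=q$. Choosing $m=2^l$, we find

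$$
\sum_{2^l\le n}2^{-lq/p}b_{2^l}^q\le2^{q+1}\sum_{k\le n}b_k^q\sum_{2^l\ge k}2^{-l(1+q/p)}\le2^{q+2}\,\Sigma_q(b)^q .\qquad∎
$$
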